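# Identifiability of discrete Lyapunov models via roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recke, Lumpp, Kushnerchuk, Oldekop, Li, Coons and Robeva proved that the discrete Lyapunov model of a connected directed graph with all self-loops and at least three vertices is locally identifiable from its second and third cumulants. Their proof uses two inductions, a classification of exceptional graphs, and computer algebra. We give a short proof that needs none of these. When the parameter matrix tends to a root of unity times the identity, one cumulant becomes diagonal while the other still records the graph, and the kernel of the Jacobian can be read off. The same limit reproves their rational identifiability theorem for acyclic graphs. We also show that acyclic graphs are generically identifiable without fourth cumulants, which settles a question they left open.

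## 1. Statements and previous work

### The model

Throughout, $G=(V,E)$ is a directed graph on $V=\{1,\dots,p\}$ **with a self-loop at every vertex**. Self-loops are ignored when we speak of cycles, neighbours, parents, children, sources and isolated vertices. Connected means weakly connected. Each vertex counts as its own ancestor and descendant.

Let $\mathbb R^E$ and $\mathbb C^E$ be the spaces of $p\times p$ matrices $A$ with $a_{ji}=0$ unless $i\to j\in E$. Suppose $A\in\mathbb R^E$ is *stable*, meaning that its spectral radius is less than $1$. Consider the process $Y_t=AY_{t-1}+\xi_t$, where the noise vectors are i.i.d. with independent coordinates. Its stationary cumulant tensors $T_n$ are determined by

$$T_n=A^{\otimes n}T_n+\Omega_n, \tag{1}$$

where the diagonal tensor $\Omega_n$ is the $n$th cumulant of the noise. As in [1], these equations define the model. We write $S=T_2=(s_{ij})$ and $T=T_3=(t_{ijk})$.

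For a finite set $N\subset\{2,3,\dots\}$ of orders, (1) defines a rational map

$$\varphi_N:\ \theta=\bigl(A,(\Omega_n)_{n\in N}\bigr)\longmapsto (T_n)_{n\in N}.$$

Its domain $\Theta$ is the nonempty open set where $A$ is stable and the diagonal entries of each $\Omega_n$ are nonzero, and positive for even $n$. The sign conditions follow [1] and play no role below.

A property holds *generically* if it holds outside a proper algebraic subset of $\Theta$. The model is *locally identifiable* from the orders $N$ if the fibre $\varphi_N^{-1}(\varphi_N(\theta))$ is finite for generic $\theta$. It is *generically identifiable* if that fibre is $\{\theta\}$ for generic $\theta$.

Let $\operatorname{off}$ list the entries of a tensor whose indices are not all equal. Holding $A$ and the $T_n$ fixed, define a linear map of $X\in\mathbb C^E$ by

$$J_N(X)=\Bigl(\operatorname{off}\ \frac{d}{d\tau}\Big|_{\tau=0}(A+\tau X)^{\otimes n}\,T_n\Bigr)_{n\in N}.$$

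Its matrix has $|E|$ columns, and its entries are polynomials in $A$ and the $T_n$. Up to repeated rows, $J_{\{2,3\}}$ is the "off-diagonal modified Jacobian" $\mathcal J^G_{\mathrm{off}}(S,T)$ of [1].

### Results

**Theorem 1.** *In each of the following cases, $J_N$ generically has rank $|E|$, and the model is locally identifiable from the orders $N$.*

*(a) $N\supseteq\{2,3\}$, and no connected component of $G$ is a single vertex or a 2-cycle. In particular, this covers every connected $G$ with $p\ge3$.*

*(b) $N\supseteq\{m,n\}$ for some $3\le m<n$, and $G$ has no isolated vertex.*

**Theorem 2.** *Let $G$ be acyclic with no isolated vertex.*

*(a) The model is generically identifiable from the orders $\{2,3,4\}$, and all parameters are rational functions of these cumulants.*

*(b) The model is generically identifiable from the orders $\{2,3\}$.*

### What was known

Theorem 1(a) is the main theorem of Recke et al. [1, Theorem 5.6 and Corollary 5.9]. Theorem 1(b) for $N=\{2,3,4\}$ is their Corollary 5.11, and Theorem 2(a) is their Theorem 4.3. I know of no other proofs of these results.

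Their proof of Theorem 1(a) is an induction that cuts $G$ into two connected pieces with at least three vertices each. The graphs that cannot be cut in this way, the "generalized two stars", are classified and treated by further block decompositions and a second induction. The base cases on three, four and five vertices rest on 68 rank computations in Maple [1, Appendix C].

In related work, Recke and Hansen [2] prove generic identifiability up to scale in continuous time. Luo and Robeva [3] study the different problem of distinguishing graphs.

### What is new

The main contribution is the proof of Theorem 1 in Sections 3 and 4. It evaluates $J_N$ at a limit point where $A$ is a scalar matrix. It uses no induction on graphs, no classification of exceptional graphs, no computer calculation, and no result of [1] or [2]. The same point makes the key determinant for Theorem 2(a) triangular.

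Two statements go beyond [1]. Theorem 1(b) allows any two orders greater than two and does not need the covariance. Theorem 2(b) removes the fourth cumulant. Its two-vertex case was suggested by experiments and left open in [1, Example 4.1].

The following ideas come from [1] and are rederived here:

- the reduction to $J_N$;
- the use of a diagonal third cumulant to isolate off-diagonal entries;
- for Theorem 2(a), the row-by-row scheme and the formula at a source.

The tensor $K$ below solves a continuous Lyapunov equation of the kind studied in [2]. Its positivity is an elementary form of the trek rules in [2, 4].

## 2. From rank to identifiability

This section is standard. Differentiating (1) in the direction $(X,(\dot\Omega_n)_{n\in N})$ gives

$$(I-A^{\otimes n})\,\dot T_n=\frac{d}{d\tau}\Big|_{\tau=0}(A+\tau X)^{\otimes n}\,T_n+\dot\Omega_n .$$

If all $\dot T_n$ vanish, then $J_N(X)=0$, because $\dot\Omega_n$ is diagonal. When $J_N$ has rank $|E|$, this forces $X=0$ and then $\dot\Omega_n=0$. So the Jacobian of $\varphi_N$ has full column rank.

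By the Jacobian criterion, $\dim\Theta$ of the coordinates of $\varphi_N$ are then algebraically independent. Hence each parameter $\theta_k$ is algebraic over the field $\mathbb R(\varphi_N)$. Clearing denominators gives an identity

$$\sum_r P_{k,r}(\varphi_N(\theta))\,\theta_k^{\,r}=0\qquad\text{for all }\theta\in\Theta,$$

where the $P_{k,r}$ are polynomials and the leading coefficient is not identically zero on $\Theta$. Wherever all these leading coefficients are nonzero, the fibre is finite. Thus **the rank assertion in Theorem 1 implies local identifiability.**

Similarly, if every parameter lies in $\mathbb R(\varphi_N)$, the identities can be taken of degree one, and the model is generically identifiable.

## 3. A test point

Let $\Delta_n$ be the diagonal tensor of order $n$ with ones on its diagonal. For a matrix $X$, put

$$X^{[n]}=X\otimes I\otimes\dots\otimes I+\dots+I\otimes\dots\otimes I\otimes X,$$

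so that $(I+\varepsilon X)^{\otimes n}=I+\varepsilon X^{[n]}+O(\varepsilon^2)$.

Fix $n\ge2$. Let $Q\in\mathbb R^E$ have a positive entry for each edge, with entries so small that $Q^{[n]}$ has norm less than $1$. Define

$$K=(I-Q^{[n]})^{-1}\Delta_n=\sum_{r\ge0}(Q^{[n]})^r\Delta_n .$$

Every term is entrywise nonnegative, and each application of $Q^{[n]}$ moves one index along an edge. If a vertex has directed paths to $i_1,\dots,i_n$ of total length $r$, then the $r$th term is positive at $(i_1,\dots,i_n)$. Therefore

$$K_{i_1\dots i_n}>0\quad\text{whenever } i_1,\dots,i_n\text{ have a common ancestor.} \tag{2}$$

**Lemma 3.** *Let $\zeta$ be a primitive $n$th root of unity, and let $m\ge 2$ not be a multiple of $n$. If a real polynomial $f(A,T_m,T_n)$ is nonzero at the test point*

$$(A,T_m,T_n)=(\zeta I,\ \Delta_m,\ K),$$

*then $f(A,T_m,T_n)\neq0$ for generic parameters in $\Theta$.*

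*Proof.* Substituting $T_k=(I-A^{\otimes k})^{-1}\Omega_k$ for $k=m,n$ makes $f$ a rational function of the parameters, with a denominator that never vanishes on $\Theta$. A nonzero polynomial cannot vanish on the open set $\Theta$. So it suffices to find one complex parameter value, stable or not, at which both inverses exist and $f\ne0$.

Put $L=Q-\frac1nI$. This matrix lies in $\mathbb R^E$ because all self-loops are present, and $L^{[n]}=Q^{[n]}-I$. Take

$$A=\zeta(I+\varepsilon L),\qquad \Omega_m=(1-\zeta^m)\Delta_m,\qquad \Omega_n=\varepsilon\Delta_n .$$

Since $\zeta^n=1$, as $\varepsilon\to0$ we have

$$I-A^{\otimes m}\longrightarrow(1-\zeta^m)I,\qquad \varepsilon^{-1}(I-A^{\otimes n})\longrightarrow I-Q^{[n]} .$$

Both limits are invertible, the first because $\zeta^m\ne1$. Hence $T_m$ and $T_n$ are defined for small $\varepsilon\ne0$, and $(A,T_m,T_n)\to(\zeta I,\Delta_m,K)$. By continuity, $f\neq0$ for small $\varepsilon\ne0$. ∎

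## 4. Proof of Theorem 1

The restriction of $T_n$ to a connected component solves (1) for that component. So the rows of $J_N$ with all indices in one component form that component's own matrix $J_N$, with zeros in the other columns. We may therefore assume that $G$ is connected.

In case (b), use the given pair $(m,n)$. In case (a), take

$$(m,n)=\begin{cases}(2,3)&\text{if $G$ contains no 2-cycle,}\\ (3,2)&\text{if $G$ contains a 2-cycle.}\end{cases}$$

In every case $n\nmid m$. Adding rows cannot lower the rank, so we may take $N=\{m,n\}$. By Lemma 3, applied to an $|E|\times|E|$ minor, it suffices to show that $J_N$ is injective at the test point. There, $J_N(X)=0$ says exactly that

$$X^{[m]}\Delta_m\quad\text{and}\quad X^{[n]}K\quad\text{are diagonal tensors.}$$

Let $X\in\mathbb C^E$ satisfy these two conditions.

**Step 1: $X$ is diagonal.** For $i\ne j$,

$$0=(X^{[m]}\Delta_m)_{ij\dots j}=\begin{cases}x_{ij}&\text{if } m\ge3,\\ x_{ij}+x_{ji}&\text{if } m=2.\end{cases}$$

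We use $m=2$ only when $G$ has no 2-cycle. In that case one of $x_{ij},x_{ji}$ is zero by the definition of $\mathbb C^E$, and so both are. Thus $X=\operatorname{diag}(x_1,\dots,x_p)$.

**Step 2: $X=0$.** Now $(X^{[n]}K)_{i_1\dots i_n}=(x_{i_1}+\dots+x_{i_n})K_{i_1\dots i_n}$. By (2),

$$x_{i_1}+\dots+x_{i_n}=0 \tag{3}$$

whenever $i_1,\dots,i_n$ are not all equal and have a common ancestor. Note that two neighbours always have a common ancestor, namely the tail of an edge joining them.

Suppose $n\ge3$. Every vertex $i$ has a neighbour $j$, and (3) gives

$$(n-1)x_i+x_j=0=x_i+(n-1)x_j .$$

Hence $x_i=0$.

Suppose $n=2$. Then $G$ contains a 2-cycle $u\rightleftarrows v$, and by hypothesis it has further vertices. Some third vertex $k$ is therefore joined by an edge to $u$ or $v$. The vertices $u,v,k$ have a common ancestor: $k$ if that edge leaves $k$, and $u$ otherwise. So (3) gives

$$x_u+x_v=x_u+x_k=x_v+x_k=0,$$

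and hence $x_u=0$. Since $x_i=-x_j$ for all neighbours $i,j$ and $G$ is connected, $X=0$. ∎

This completes the proof of the main theorem. As noted in [1], the exclusions in (a) are necessary for $N=\{2,3\}$: each excluded component has more parameters than cumulant entries.

## 5. Acyclic graphs

Number the vertices in topological order, so that $A$ is lower triangular, and let $a_j$ be its $j$th row. We recover $a_1,a_2,\dots$ in turn. Once $A$ is known, (1) gives each $\Omega_n$.

### Proof of Theorem 2(a)

**The row of a non-source $j$.** Choose a parent $k<j$. Viewing $S$ and $T$ as multilinear forms, we read off from (1) that

$$S(a_i,a_j)=s_{ij}\quad(1\le i<j),\qquad T(a_k,a_k,a_j)=t_{kkj}. \tag{4}$$

These are $j$ linear equations for $a_{j1},\dots,a_{jj}$. Their coefficients are polynomials in $S$, $T$ and the earlier rows.

At the test point for $(m,n)=(2,3)$, the coefficient matrix is lower triangular with diagonal $\zeta,\dots,\zeta,\zeta^2K_{kkj}$. By (2) and Lemma 3, its determinant is generically nonzero. Cramer's rule now expresses $a_j$ rationally in $S$, $T$ and the earlier rows.

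**The row of a source $j$.** The only unknown is $a=a_{jj}$. Since $j$ is not isolated, it has a smallest child $k$. Put $b=a_{kj}$ and $d=a_{kk}$.

The only ancestor of $j$ is $j$ itself. So the series $T_n=\sum_{r\ge0}(A^r)^{\otimes n}\Omega_n$ shows that an entry with one index equal to $j$ vanishes unless all its indices are descendants of $j$. The only descendants of $j$ in $\{1,\dots,k\}$ are $j$ and $k$. Thus (1) gives

$$(T_n)_{j\dots jk}=a^{n-1}\bigl(b\,(T_n)_{j\dots j}+d\,(T_n)_{j\dots jk}\bigr),\qquad (T_n)_{j\dots j}=\frac{(\Omega_n)_{j\dots j}}{1-a^n}\neq0 .$$

Consequently

$$c_n:=\frac{(T_n)_{j\dots jk}}{(T_n)_{j\dots j}}=\frac{a^{n-1}b}{1-a^{n-1}d}. \tag{5}$$

When $ab\ne0$, we have $c_n^{-1}=(a^{1-n}-d)/b$, and therefore

$$a=\frac{c_3^{-1}-c_2^{-1}}{c_4^{-1}-c_3^{-1}} .$$

So every parameter is a rational function of $T_2,T_3,T_4$. Generic identifiability follows from Section 2. ∎

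### Proof of Theorem 2(b)

Take $\theta\in\Theta$ such that all the systems (4) are nonsingular and $ab\ne0$ at every source. These conditions hold generically. Let $\theta'\in\Theta$ have the same $S$ and $T$.

The systems (4) involve only $S$, $T$ and earlier rows. It therefore suffices to show that $a=a'$ at each source $j$, where primes refer to $\theta'$. By (5), $c_2\neq0$, so $a'b'\ne0$ as well. Stability of the two triangular matrices gives $|a|,|d|,|a'|,|d'|<1$.

Put $z=t_{jkk}/t_{jjj}$. The $(j,k,k)$ entry of (1), together with $b+dc_3=c_3/a^2$, gives

$$z=a(b^2+2bdc_3+d^2z)=c_3^2/a^3+ad^2(z-c_3^2).$$

Write $w=1/a$. This equation and (5) yield two nonzero quantities determined by $S$ and $T$:

$$h:=\frac{c_2}{c_3}-1=\frac{w-1}{1-ad},\qquad g:=\frac z{c_3^2}-1=\frac{w^3-1}{1-ad^2}.$$

It follows that

$$\frac wh=\frac{1-ad}{1-a}>0,\quad\text{and both } a\text{ and }\ \frac wh-1=\frac{a(1-d)}{1-a}\ \text{ have the sign of } g. \tag{6}$$

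Substitute $ad=1-(w-1)/h$ and $ad^2=1-(w^3-1)/g$ into the identity $w(ad)^2=ad^2$, and divide by $w-1$. The result is

$$\Bigl(\frac1{h^2}+\frac1g\Bigr)w^2+\Bigl(\frac1g-\frac2h-\frac1{h^2}\Bigr)w+\Bigl(1+\frac1g\Bigr)=0. \tag{7}$$

Both (6) and (7) also hold for $\theta'$, with $w'=1/a'$ and the same $g$ and $h$.

Suppose $w\ne w'$. Eliminating the linear coefficient between the two copies of (7) gives $(h^{-2}+g^{-1})ww'=1+g^{-1}$, that is,

$$\Bigl(\frac wh\cdot\frac{w'}h-1\Bigr)+\frac{ww'-1}{g}=0 .$$

By (6), the first summand is nonzero and has the sign of $g$. Also by (6), $a$ and $a'$ have the same sign, so $ww'>1$ and the second summand has the sign of $g$ too. This is a contradiction. Hence $a=a'$ at every source, and $\theta=\theta'$. ∎
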